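\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[round]{natbib}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{setspace}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\RO}{\mathcal{RO}(\Omega,\sqsubseteq)}

\begin{document}

\onehalfspace

\title{Optimal partial-state space representations of unawareness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which situations can be represented in the partial-state space model of unawareness of [W.~H.~Holliday, arXiv:2412.00897] and how many partial states a representation requires. Holliday's representation theorem asserts that every Boolean algebra with suitable awareness, knowledge, and belief operators is isomorphic to the algebra of events of a standard partial-state space. His construction uses $2^n-1$ states for an algebra with $n$ atoms. We obtain three main results. First, the theorem as stated fails for some infinite algebras. An algebra is representable if and only if it can be expanded with operators of implicit knowledge and belief. Every complete algebra can be so expanded, but no set of first-order axioms captures the condition. Second, every algebra, without exception, embeds into the algebra of all events of a standard space that is a tree of height at most two. Third, we find the optimal sizes. Each finite algebra has a least standard representation up to isomorphism, which has $(1-o(1))2^n$ states in the worst case. For embeddings, the worst case drops to $\frac76n^2+O(n)$ states, and it is exactly $\frac76n(n-1)+1$ when $n\geq 7$ and $n\equiv 1,3\pmod 6$.
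\end{abstract}

\section{Introduction}\label{Intro}

An analyst may ask two things of a model of unawareness: that it can represent the situations she wants to study, and that it can do so with a state space of manageable size. Even the first demand is not easy to meet. Dekel, Lipman, and Rustichini \citeyearpar{DLR} showed that ordinary state spaces leave no room for unawareness under some natural-looking axioms, and the best-known response, due to Heifetz, Meier, and Schipper \citeyearpar{HMS}, replaces the single state space with a lattice of spaces. Holliday \citeyearpar{Holliday2024} takes a different route. His \textit{epistemic possibility frames} consist of one partially ordered set of partial states, or \textit{possibilities}, a Boolean algebra of events, and three correspondences in the style of \citealt{Aumann1999}, for awareness, knowledge, and belief.

The main result about these frames is a representation theorem \citep[Theorem 4.6]{Holliday2024}. It concerns \textit{epistemic awareness algebras}, which are Boolean algebras with awareness, knowledge, and belief operators subject to a short list of axioms. The theorem says that each such algebra is isomorphic to the algebra of events of a frame, and that the frame can be taken to be \textit{standard}: awareness of a possibility brings with it awareness of the event that the possibility obtains. The possibilities are all the proper filters of the algebra, so an algebra with $n$ atoms receives $2^n-1$ of them. Holliday observes that much smaller frames typically suffice in examples. This leaves open how small a frame can be in general.

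In this paper we settle both the scope and the cost of representation by standard frames. The scope turns out to need correction. The events of a frame are required to be closed under \textit{implicit} knowledge and belief, whereas an algebra records only \textit{explicit} knowledge and belief. Holliday's proof does not check this closure requirement, and we give a countable algebra that is not isomorphic to the algebra of any frame (Example \ref{Counter}). We then characterize the algebras that are representable, and we represent each of them with no more possibilities than it has elements (Theorem \ref{IsoRep}). All complete algebras are representable, but the class of representable algebras is not first-order axiomatizable. So no additional axioms can single out exactly the algebras for which the theorem holds.

A theorem that covers all algebras, with the definition of a frame unchanged, is available if we let the frame contain more events than the algebra, as in Stone's representation of a Boolean algebra inside a powerset. The frames needed are then very simple. Every epistemic awareness algebra embeds into the algebra of a standard frame that is a tree of height at most two and in which every regular open set is an event (Theorem \ref{TreeRep}). The idea is that unawareness can be described by saying which pairs of states the agent fails to tell apart, and each pair can be given a branch of its own.

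Finally, we turn to size. For each finite algebra we identify the least standard frame that represents it up to isomorphism (Theorem \ref{Least}). The number of possibilities needed in the worst case, for one agent and $n$ atoms, is as follows (Theorems \ref{IsoSize} and \ref{EmbSize} and Proposition \ref{Nonstandard}):
\begin{center}
\begin{tabular}{l|c|c}
 & isomorphism & embedding\\ \hline
standard frames & $(1-o(1))\,2^n$ & $\frac76n^2+O(n)$\\
arbitrary frames & $2^{\Theta(n)}$ & $\Theta(n^2)$
\end{tabular}
\end{center}
Thus the exponential cost of the filter construction is the price of insisting on an isomorphism. For instance, every algebra with $21$ atoms embeds into the algebra of a standard frame with $491$ possibilities, and $490$ do not always suffice. The filter construction uses $2{,}097{,}151$.

\subsection{Related work}

The closest work is of course \citealt{Holliday2024}, whose definitions we adopt without change.\footnote{All statements about that paper, and all numbered references to it, concern the arXiv version of December 2024.} The treatment of knowledge and belief in Theorem \ref{IsoRep} is the filter argument of possibility semantics \citep{HollidayForcing}, carried out on a small family of filters. The treatment of awareness there follows Holliday's use of principal filters. The last sentence of that theorem is the counterpart, for awareness, of the correspondence in \citealt{HollidayForcing} between full frames and complete, completely additive modal algebras.

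Fritz and Lederman \citeyearpar{FL} model awareness by attaching a partition of the state space to each state. We use a variant of their models as an intermediate step, reached by an ultrafilter construction in the manner of \citealt{JT}. What is new is the passage from partitions to small possibility frames and the matching lower bounds.

The analysis of explicit knowledge as implicit knowledge plus awareness is due to Fagin and Halpern \citeyearpar{FH}. Belardinelli and Schipper \citeyearpar{BS} show how implicit knowledge can be derived from explicit knowledge in the structures of Heifetz et al. Example \ref{Counter} shows that within a given Boolean algebra of events, such a derivation may be impossible.

\subsection{Organization}

Section \ref{Prelim} recalls frames and algebras and introduces partitional structures. Section \ref{Representation} gives the representation theorems, first for isomorphisms (\ref{IsoSec}) and then for embeddings (\ref{EmbSec}). Section \ref{Size} gives the optimal sizes in the same order. Section \ref{Conclusion} discusses consequences and what remains open. The longer proofs are in Appendix \ref{Proofs}.

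\section{Preliminaries}\label{Prelim}

We write the Boolean operations as $\sqcap$, $\sqcup$, $\neg$ and assume $0\neq1$ in every Boolean algebra. Unlike Holliday, we use the Axiom of Choice freely.

Let $(\Omega,\sqsubseteq)$ be a poset. We read $\omega'\sqsubseteq\omega$ as ``$\omega'$ refines $\omega$,'' write $\dn\omega$ for the set of refinements of $\omega$, and write $\max(E)$ for the set of maximal elements of $E\subseteq \Omega$. A set $E$ is \textit{regular open} if it is closed under refinement and each $\omega\notin E$ has a refinement $\omega'$ with $\dn\omega'\cap E=\varnothing$. The regular open sets form a complete Boolean algebra $\RO$, in which meets are intersections and $\neg E=\{\omega\mid\dn\omega\cap E=\varnothing\}$. If the poset consists of the nonzero elements of a complete Boolean algebra, its regular open sets are exactly the sets $\{a\neq0\mid a\leq b\}$. For these classical facts, see \citealt[Theorem 2.3]{Holliday2024}. The next three definitions restate Definitions 2.5, 2.6, 3.1, 3.9, and 4.1 of that paper.

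\begin{definition}\label{AwareFrame}
Let $(\Omega,\sqsubseteq)$ be a poset with a maximum $m$. Let $\mathcal E$ be a Boolean subalgebra of $\RO$ that is \textit{quasi-principal}: each element of any $E\in\mathcal E$ refines an element of $\max(E)$. Given $\mathcal A:\Omega\to\wp(\Omega)$, let $\mathbf A(E)$ be the set of $\omega$ such that
\[\max(E\cap\dn\nu)\cup\max(\neg E\cap\dn\nu)\subseteq\mathcal A(\omega')\quad\text{for all }\omega'\sqsubseteq\omega\text{ and }\nu\in\mathcal A(\omega').\]
Then $(\Omega,\sqsubseteq,\mathcal E,\mathcal A)$ is a \textit{possibility frame with awareness} if $\mathcal E$ is closed under $\mathbf A$ and the following hold:
\begin{enumerate}
\item nonvacuity: $m\in\mathcal A(\omega)$;
\item expressibility: $\nu\in\mathcal A(\omega)$ implies $\dn\nu\in\mathcal E$;
\item persistence and refinability: for each $\nu$, the set $\{\omega\mid\nu\in\mathcal A(\omega)\}$ is regular open;
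\item joinability: if $\nu\in\mathcal A(\omega)$, $E,E'\in\mathcal E$, and $\mathcal A(\omega)$ includes both $\max(E\cap\dn\nu)$ and $\max(E'\cap\dn\nu)$, then it includes $\max((E\sqcup E')\cap\dn\nu)$.
\end{enumerate}
It is \textit{standard} if $\nu\in\mathcal A(\omega)$ always implies $\omega\in\mathbf A(\dn\nu)$.
\end{definition}

\begin{definition}\label{Frame}
An \textit{epistemic possibility frame}, or \textit{frame} for short, is a possibility frame with awareness together with $\mathcal K,\mathcal B:\Omega\to\wp(\Omega)$ such that for $\mathcal R\in\{\mathcal K,\mathcal B\}$:
\begin{enumerate}
\item monotonicity and regularity: $\omega'\sqsubseteq\omega$ implies $\mathcal R(\omega')\subseteq\mathcal R(\omega)$, and $\mathcal R(\omega)$ is regular open;
\item $\mathcal R$-refinability: if $\nu\in\mathcal R(\omega)$, there is an $\omega'\sqsubseteq\omega$ such that $\mathcal R(\omega'')\cap\dn\nu\neq\varnothing$ for all $\omega''\sqsubseteq\omega'$;
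\item factivity, consistency, and inclusion: $\omega\in\mathcal K(\omega)$ and $\varnothing\neq\mathcal B(\omega)\subseteq\mathcal K(\omega)$;
\item\label{ImplicitClosure} implicit closure: $\mathcal E$ is closed under $\mathbf L(E)=\{\omega\mid\mathcal K(\omega)\subseteq E\}$ and $\mathbf M(E)=\{\omega\mid\mathcal B(\omega)\subseteq E\}$.
\end{enumerate}
The \textit{algebra} of a frame $\mathscr F$ is $\mathscr F^+=(\mathcal E,\mathbf A,\mathbf K,\mathbf B)$, where $\mathbf K(E)=\mathbf L(E)\cap\mathbf A(E)$ and $\mathbf B(E)=\mathbf M(E)\cap\mathbf A(E)$.
\end{definition}

A frame is \textit{full} if $\mathcal E=\RO$. It is a \textit{tree} if the possibilities above any given one form a finite chain. The tree has \textit{height at most two} if these chains have at most three elements.

\begin{definition}\label{Algebra}
An \textit{epistemic awareness algebra} $\mathbb A=(\mathbb B,A,K,B)$ is a Boolean algebra with three unary operations satisfying the following, for $\Box\in\{K,B\}$:
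\begin{enumerate}
\item $A1=1$ (tautology), $Aa=A\neg a$ (symmetry), and $Aa\sqcap Ab\leq A(a\sqcap b)$ (agglomeration);
\item $K1=1$, and $\Box a\sqcap\Box b\leq\Box(a\sqcap b)$ ($\Box$-agglomeration);
\item $a\leq b$ implies $\Box a\sqcap Ab\leq\Box b$ (restricted monotonicity);
\item $Ka\leq a$, $B0=0$, and $Ka\leq Ba\leq Aa$.
\end{enumerate}
An \textit{embedding} is an injective map preserving the Boolean operations and $A$, $K$, $B$.
\end{definition}

The algebra of any frame is an epistemic awareness algebra \citep[Proposition 4.3]{Holliday2024}. Note that $A0=B1=1$ and $Aa\sqcap Ab\leq A(a\sqcup b)$. When $\mathbb B$ is an algebra of sets, there is a convenient \textit{pointwise test} for the axioms. It suffices that for each point $x$, the family $\{a\mid x\in Aa\}$ is a subalgebra, that $\{a\mid x\in Ka\}\subseteq\{a\mid x\in Ba\}$ are proper filters of this subalgebra, and that $x\in Ka$ implies $x\in a$.

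We will pass from algebras to frames through a variant of the partitional models of \citealt{FL}.

\begin{definition}
A \textit{partitional structure} $\mathscr S=(W,\Pi,\kappa,\beta)$ assigns to each $w$ in a nonempty set $W$ a partition $\Pi_w$ of $W$ and sets $\varnothing\neq\beta(w)\subseteq\kappa(w)\subseteq W$ with $w\in\kappa(w)$. The \textit{saturation} $s_w(S)$ of $S\subseteq W$ is the union of the blocks of $\Pi_w$ that meet $S$, and $S$ is \textit{$\Pi_w$-saturated} if $s_w(S)=S$. The algebra $\mathscr S^+$ is $\wp(W)$ with
\[AS=\{w\mid s_w(S)=S\},\qquad KS=\{w\in AS\mid\kappa(w)\subseteq S\},\qquad BS=\{w\in AS\mid\beta(w)\subseteq S\}.\]
\end{definition}

By the pointwise test, $\mathscr S^+$ is an epistemic awareness algebra. The converse is as follows.

\begin{lemma}\label{Ultra}
Each epistemic awareness algebra $\mathbb A$ embeds into $\mathscr S^+$ for a partitional structure with $|W|\leq|\mathbb A|$. If $\mathbb A$ is finite, we can take $W$ to be its set of atoms, and the embedding is an isomorphism.
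\end{lemma}

We therefore identify each finite algebra with such an $\mathscr S^+$. When we specify a finite algebra by giving only its partitions, it is understood that $\kappa(w)=\beta(w)=W$.

\section{Representation}\label{Representation}

\subsection{Isomorphisms}\label{IsoSec}

Call $\mathbb A$ \textit{representable} if $\mathbb A\cong\mathscr F^+$ for some frame $\mathscr F$. Not every algebra is representable.

\begin{example}\label{Counter}
Let $\mathbb B$ be the algebra of subsets of $\mathbb N$ generated by the singletons and the set $e$ of even numbers. Each element of $\mathbb B$ contains either finitely many or all but finitely many even numbers. For even $k$, let $a_k=\{k\}$ if $4\mid k$, and let $a_k=\{k+1\}$ otherwise. Put
\[A0=A1=K1=1,\qquad Aa_k=A\neg a_k=\{k\},\qquad Ka_k=\{k\}\text{ if }4\mid k.\]
Let all other values of $A$ and $K$ be $0$, and let $B=K$. Thus in an even state $k$, the agent is aware of a single nontrivial distinction, and she knows $a_k$ just when $4\mid k$. The pointwise test shows that this is an epistemic awareness algebra.

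Suppose it were representable. By implicit closure, there would be a monotone $L:\mathbb B\to\mathbb B$ with $Ka=La\cap Aa$ for all $a$. If $4\mid k$, then $k\in Ka_k\subseteq La_k\subseteq Le$. If $k\equiv2\pmod4$, then $k\in A\neg a_k$ and $k\notin K\neg a_k$, so $k\notin L\neg a_k$; since $e\subseteq\neg a_k$, we get $k\notin Le$. So the even numbers in $Le$ are exactly the multiples of $4$, contradicting $Le\in\mathbb B$.
\end{example}

\begin{remark}
Example \ref{Counter} contradicts Theorem 4.6 of \citealt{Holliday2024} as stated. The condition not verified in its proof is implicit closure, which is part 3 of Definition 3.9 there. The proof does establish closure under $\mathbf K$ and $\mathbf B$, so the theorem is correct if the definition of a frame is weakened to require only that. It is also correct as stated for finite algebras, whose filter frames are full.
\end{remark}

The obstruction in the example is that the algebra has no room for implicit knowledge. This is the only kind of obstruction there is.

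\begin{definition}
An \textit{implicit expansion} of $\mathbb A$ is a pair of operations $L,M$ on $\mathbb B$, each preserving $1$ and binary meets, such that $M0=0$ and for all $a$,
\[La\leq a,\qquad La\leq Ma,\qquad Ka=La\sqcap Aa,\qquad Ba=Ma\sqcap Aa.\]
\end{definition}

\begin{theorem}\label{IsoRep}
For any epistemic awareness algebra $\mathbb A$, the following are equivalent:
\begin{enumerate}
\item $\mathbb A$ is representable;
\item $\mathbb A$ has an implicit expansion;
\item $\mathbb A\cong\mathscr F^+$ for a standard frame $\mathscr F$ with at most $|\mathbb A|$ possibilities.
\end{enumerate}
Moreover, $\mathbb A$ is isomorphic to the algebra of a full frame if and only if $\mathbb B$ is complete and $\mathbb A$ has an implicit expansion in which $L$ and $M$ preserve arbitrary meets.
\end{theorem}

By comparison, an infinite algebra can have $2^{|\mathbb A|}$ proper filters.

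\begin{corollary}\label{Complete}
If $\mathbb B$ is complete, then $\mathbb A$ is representable.
\end{corollary}
\begin{proof}
Let $Lb=\bigsqcup\{Ka\mid a\leq b\}$ and $Mb=\bigsqcup\{Ba\mid a\leq b\}$. Binary meets distribute over arbitrary joins, so $\Box$-agglomeration shows that $L$ and $M$ preserve binary meets, and restricted monotonicity gives $Lb\sqcap Ab\leq Kb$ and $Mb\sqcap Ab\leq Bb$. The remaining conditions are immediate from the axioms.
\end{proof}

Condition 2 of Theorem \ref{IsoRep} quantifies over operations. This cannot be avoided by any list of axioms in the original language.

\begin{proposition}\label{NonElem}
There is a non-representable epistemic awareness algebra with a representable elementary subalgebra. Hence the representable algebras are not axiomatized by any set of first-order sentences.
\end{proposition}

\subsection{Embeddings}\label{EmbSec}

All the frames in the rest of the paper's upper bounds come from one construction, in which possibilities are sets of states. The point is that only closure under saturation is needed.

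\begin{lemma}\label{SetFrame}
Let $\mathscr S$ be a partitional structure. Let $\Omega$ be a family of nonempty subsets of $W$ that contains $W$ and all singletons, is closed under every $s_w$, and has no infinite ascending chain. Then there is a full standard frame $\mathscr F$ on the poset $(\Omega,\subseteq)$ with $\mathscr F^+\cong\mathscr S^+$.
\end{lemma}

Repeated saturation can generate many sets, because blocks of different partitions overlap. We can confine the overlaps by making copies of states. Suppose $|W|\geq2$. A \textit{cover} of $W$ is a family $\mathcal D$ of two- or three-element subsets of $W$ such that any two states lie together in some member of $\mathcal D$.

\begin{lemma}\label{Cover}
Let $\mathcal D$ be a cover of $W$, and let $X=\{(D,v)\mid v\in D\in\mathcal D\}$. Let $\Omega$ consist of $X$ and all nonempty subsets of the sets $\{D\}\times D$ for $D\in\mathcal D$. Then for every partitional structure $\mathscr S$ on $W$, there is a full standard frame $\mathscr F$ on $(\Omega,\subseteq)$ such that $\mathscr S^+$ embeds into $\mathscr F^+$.
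\end{lemma}
\begin{proof}
Let $\ell(D,v)=v$. We define a partitional structure $\mathscr S'$ on $X$. For $x\in X$ with $\ell(x)=w$, put $(D,u)$ and $(D',v)$ in the same block of $\Pi'_x$ if and only if $D=D'$ and $u,v$ are in the same block of $\Pi_w$. Let $\kappa'(x)=\ell^{-1}[\kappa(w)]$ and $\beta'(x)=\ell^{-1}[\beta(w)]$. Since any two states lie in a common $D$, the set $\ell^{-1}[S]$ is $\Pi'_x$-saturated if and only if $S$ is $\Pi_w$-saturated. As $\ell$ is onto, it follows that $S\mapsto\ell^{-1}[S]$ embeds $\mathscr S^+$ into $(\mathscr S')^+$. Each $\{D\}\times D$ is saturated for every $\Pi'_x$, so $\Omega$ is closed under the saturations of $\mathscr S'$. Now apply Lemma \ref{SetFrame}.
\end{proof}

\begin{theorem}\label{TreeRep}
Every epistemic awareness algebra $\mathbb A$ embeds into the algebra of a full standard frame that is a tree of height at most two. The tree has at most $|\mathbb A|$ possibilities if $\mathbb A$ is infinite, and at most $3\binom n2+1$ if $\mathbb A$ is finite with $n$ atoms.
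\end{theorem}
\begin{proof}
Take $\mathscr S$ from Lemma \ref{Ultra}. If $|W|=1$, use Lemma \ref{SetFrame} with $\Omega=\{W\}$. Otherwise apply Lemma \ref{Cover} to the cover by all two-element sets. Besides the root $X$, each pair contributes one node and two leaves below it.
\end{proof}

\section{Size}\label{Size}

\subsection{Isomorphisms}

For a finite algebra $\mathbb A$ with set of atoms $W$, let $\Omega_{\mathbb A}$ be the least family of subsets of $W$ that contains $W$ and all singletons and is closed under every $s_w$. Lemma \ref{SetFrame} gives a full standard frame $\mathscr F_{\mathbb A}$ on $(\Omega_{\mathbb A},\subseteq)$ whose algebra is isomorphic to $\mathbb A$. None of its possibilities can be spared.

\begin{theorem}\label{Least}
Let $\mathbb A$ be finite and let $\mathscr F$ be any standard frame with $\mathscr F^+\cong\mathbb A$. Then $(\Omega_{\mathbb A},\subseteq)$ order-embeds into the poset of $\mathscr F$. If $\mathscr F$ has exactly $|\Omega_{\mathbb A}|$ possibilities, then $\mathscr F$ and $\mathscr F_{\mathbb A}$ are isomorphic as possibility frames with awareness.
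\end{theorem}

\begin{example}
The game in \citealt[Example 3.7]{Holliday2024} has an algebra with $20$ atoms. It is modeled there by hand with $37$ possibilities, while the filter construction would use $2^{20}-1$. Only two partitions occur: the discrete one, and one with four blocks of size $2$ and one block of size $12$. So however knowledge and belief are added, the least standard frame has $20+5+1=26$ possibilities.
\end{example}

One might hope that $\Omega_{\mathbb A}$ is always small, since it is generated using only $n$ partitions. In fact it can contain almost every subset of $W$.

\begin{theorem}\label{IsoSize}
The maximum of $|\Omega_{\mathbb A}|$ over all algebras with $n$ atoms is $(1-O(n^{-1/4}))\,2^n$.
\end{theorem}

\subsection{Embeddings}

Let $\mathrm{emb}(n)$ be the least $N$ such that every algebra with $n$ atoms embeds into the algebra of a standard frame with at most $N$ possibilities. Define $\mathrm{tree}(n)$ in the same way, using standard frames that are trees. In Lemma \ref{Cover}, a two-element set costs three possibilities and covers one pair, while a three-element set costs seven and covers three pairs. So triples are cheaper. Our last theorem says that no standard frame, however constructed, does better in the worst case.

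\begin{theorem}\label{EmbSize}
Let $n\geq5$, and let $q$ be the largest odd number not exceeding $n$. Then:
\begin{enumerate}
\item $\frac76q(q-1)+1\leq\mathrm{emb}(n)\leq\frac76n(n-1)+\frac23n+1$;
\item if $n\equiv1,3\pmod6$, then $\mathrm{emb}(n)=\frac76n(n-1)+1$;
\item $\mathrm{tree}(n)=\frac32n(n-1)+1$, and allowing nonstandard trees does not lower this number.
\end{enumerate}
\end{theorem}

The gap between exponential and quadratic size is not an artifact of standardness.

\begin{proposition}\label{Nonstandard}
Let $n\geq5$. Some algebra with $n$ atoms is not isomorphic to the algebra of any frame with fewer than $2^{\lfloor n/2\rfloor/2}$ possibilities. Some algebra with $n$ atoms does not embed into the algebra of any frame with fewer than $\binom n2$ possibilities.
\end{proposition}

\section{Conclusion}\label{Conclusion}

Theorem \ref{TreeRep} vindicates the claim that possibility frames can accommodate any situation obeying the axioms of Definition \ref{Algebra}. It also shows that full frames on very short trees suffice. In particular, the strong completeness of the corresponding logic, which Holliday derives from his representation theorem, holds for these frames: apply the construction to the Lindenbaum algebra, taking all ultrafilters as states. The poset in Lemma \ref{Cover} does not depend on the operators. Hence the quadratic bounds hold for any number of agents, although one agent already makes them sharp.

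Two limitations should be noted. First, an embedding adds events, and an introspection principle that holds for all events of $\mathbb A$ need not hold for the new ones. It would be useful to know which principles can be preserved by frames of polynomial size. Second, for nonstandard frames we have determined only the orders of growth $2^{\Theta(n)}$ and $\Theta(n^2)$, not the constants. For standard frames, the exact value of $\mathrm{emb}(n)$ remains open when $n\not\equiv1,3\pmod6$.

\appendix

\section{Proofs}\label{Proofs}

Names of axioms and frame conditions appear in bold where they are used.

\subsection{Representation}

\begin{proof}[Proof of Lemma \ref{Ultra}]
For an ultrafilter $w$ of $\mathbb B$, let $C_w=\{a\mid Aa\in w\}$. This is a subalgebra by \textbf{tautology}, \textbf{symmetry}, and \textbf{agglomeration}. We first find two kinds of witnesses.

(i) \textit{If $a\notin C_w$, there are ultrafilters $u,v$ with $u\cap C_w=v\cap C_w$, $a\in u$, and $a\notin v$.} The elements of $C_w$ below $a$, together with those below $\neg a$, generate a proper ideal of $C_w$. For if $c\leq a$, $d\leq\neg a$, and $c\sqcup d=1$ with $c,d\in C_w$, then $a=c\in C_w$. Let $U$ be an ultrafilter of $C_w$ disjoint from this ideal. Every member of $U$ has nonzero meet with $a$ and with $\neg a$, so $U\cup\{a\}$ and $U\cup\{\neg a\}$ extend to the required $u$ and $v$.

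(ii) \textit{If $a\in C_w$ and $\Box a\notin w$, where $\Box\in\{K,B\}$, there is an ultrafilter $v\supseteq\{c\mid\Box c\in w\}$ with $a\notin v$.} The set $\{c\mid\Box c\in w\}$ contains $1$ and is closed under meets by \textbf{$\Box$-agglomeration}. None of its members lies below $a$, by \textbf{restricted monotonicity}. So together with $\neg a$ it extends to an ultrafilter.

Choose a set $W$ of ultrafilters such that each nonzero element belongs to some member of $W$, and such that $W$ contains witnesses for (i) and (ii) for all $w\in W$ and $a\in\mathbb B$. If $\mathbb A$ is infinite, closing off in countably many steps gives $|W|\leq|\mathbb A|$. If $\mathbb A$ is finite, $W$ is the set of all ultrafilters, which we identify with the atoms.

Put $u,v$ in the same block of $\Pi_w$ when $u\cap C_w=v\cap C_w$. Let $\kappa(w)=\{v\in W\mid v\supseteq\{c\mid Kc\in w\}\}$, and define $\beta(w)$ likewise from $B$. Then $w\in\kappa(w)$ since $Kc\leq c$, and $\beta(w)\subseteq\kappa(w)$ since $Kc\leq Bc$. Applying (ii) with $a=0$ gives $\beta(w)\neq\varnothing$. The map $a\mapsto\{w\in W\mid a\in w\}$ is a Boolean embedding, and it is onto in the finite case. It preserves $A$ by (i). It preserves $K$ and $B$ by (ii) and $Ka\leq Ba\leq Aa$.
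\end{proof}

The next lemma handles awareness in both of our constructions of frames.

\begin{lemma}\label{Criterion}
Let $(\Omega,\sqsubseteq)$ have a maximum $m$, let $\mathcal E$ be a quasi-principal subalgebra of $\RO$, and let $A:\mathcal E\to\mathcal E$ satisfy tautology, symmetry, and agglomeration. Define $\mathcal A(\omega)=\{\nu\mid\dn\nu\in\mathcal E\text{ and }\omega\in A(\dn\nu)\}$. Suppose that for all $\omega\in\Omega$ and $E\in\mathcal E$,
\begin{equation}\label{Star}
\omega\in AE\quad\text{if and only if}\quad\max(E)\subseteq\mathcal A(\omega).
\end{equation}
Then $(\Omega,\sqsubseteq,\mathcal E,\mathcal A)$ is a standard possibility frame with awareness, and $\mathbf A=A$ on $\mathcal E$.
\end{lemma}
\begin{proof}
Nonvacuity follows from \textbf{tautology}, and expressibility holds by definition. The set $\{\omega\mid\nu\in\mathcal A(\omega)\}$ is either empty or $A(\dn\nu)$, so it is regular open. Under the hypotheses of joinability, (\ref{Star}) gives $\omega\in A(E\cap\dn\nu)\cap A(E'\cap\dn\nu)\subseteq A((E\sqcup E')\cap\dn\nu)$, and (\ref{Star}) then gives the conclusion.

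Suppose $\omega\in AE$, $\omega'\sqsubseteq\omega$, and $\nu\in\mathcal A(\omega')$. Then $\omega'\in A(E\cap\dn\nu)\cap A(\neg E\cap\dn\nu)$ by \textbf{symmetry} and \textbf{agglomeration}. So $\omega\in\mathbf A(E)$ by (\ref{Star}). Conversely, if $\omega\in\mathbf A(E)$, taking $\omega'=\omega$ and $\nu=m$ gives $\max(E)\subseteq\mathcal A(\omega)$, so $\omega\in AE$. Thus $\mathbf A=A$, which yields closure under $\mathbf A$ and standardness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IsoRep}]
Clearly 3 implies 1. If $\mathbb A\cong\mathscr F^+$, then $\mathbf L$ and $\mathbf M$ are operations on $\mathcal E$ by \textbf{implicit closure}. They form an implicit expansion by \textbf{factivity}, \textbf{consistency}, and \textbf{inclusion}. So 1 implies 2.

Now let $(L,M)$ be an implicit expansion. Write $\Up a$ for the principal filter of $a$, and $F\vee G$ for the filter generated by two filters. For $\Box\in\{L,M\}$ and a filter $F$, the following are also filters, possibly improper:
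\[\Box^{-1}F=\{a\mid\Box a\in F\},\qquad\Diamond_\Box F=\{c\mid\neg\Box\neg a\leq c\text{ for some }a\in F\}.\]
Let $\Phi$ be the least set of filters that contains all principal filters and is closed under $\vee$ and these four unary operations. Then $|\Phi|\leq|\mathbb A|$: in the finite case all filters are principal, and in the infinite case we are closing $|\mathbb A|$ objects under finitely many finitary operations. Let $\Omega$ be the set of proper filters in $\Phi$, ordered by reverse inclusion, with maximum $\Up1$. Let $\widehat a=\{F\in\Omega\mid a\in F\}$.

If $a\notin F$, then $F\vee\Up\neg a$ is a refinement of $F$ in $\Omega$, and none of its refinements contains $a$. It follows that $\widehat a$ is regular open and that $\neg\widehat a=\widehat{\neg a}$. Clearly $\widehat a\cap\widehat b=\widehat{a\sqcap b}$. Also $\widehat a=\dn(\Up a)\neq\varnothing$ for $a\neq0$. So $a\mapsto\widehat a$ is a Boolean isomorphism onto a quasi-principal subalgebra $\mathcal E$ of $\RO$. Transfer $A$ along it. Condition (\ref{Star}) holds because every nonempty event has the form $\dn\nu$ and $A0=1$. Hence Lemma \ref{Criterion} supplies a standard $\mathcal A$ with $\mathbf A(\widehat a)=\widehat{Aa}$.

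Let $\mathcal R(F)=\{H\in\Omega\mid\Box^{-1}F\subseteq H\}$, where $\Box=L$ for $\mathcal R=\mathcal K$ and $\Box=M$ for $\mathcal R=\mathcal B$. Monotonicity is clear. Regularity holds because $\mathcal R(F)$ is an intersection of sets $\widehat a$. Moreover,
\begin{equation}\label{Truth}
\mathcal R(F)\subseteq\widehat a\quad\text{if and only if}\quad\Box a\in F,
\end{equation}
since if $\Box a\notin F$, then $\Box^{-1}F\vee\Up\neg a$ is proper and lies in $\mathcal R(F)\setminus\widehat a$. This gives implicit closure, as well as $\mathbf K(\widehat a)=\widehat{Ka}$ and $\mathbf B(\widehat a)=\widehat{Ba}$. Consistency follows from (\ref{Truth}) and $M0=0$. Factivity follows from $La\leq a$, and inclusion from $La\leq Ma$.

For $\mathcal R$-refinability, let $H\in\mathcal R(F)$ and put $F'=F\vee\Diamond_\Box H$. If $F'$ were improper, then $\Box\neg a\in F$ for some $a\in H$, whence $\neg a\in H$, which is impossible. So $F'\in\Omega$. Given $F''\sqsubseteq F'$, put $H'=H\vee\Box^{-1}F''$. If $H'$ were improper, then $\Box\neg a\in F''$ for some $a\in H$, whereas $\neg\Box\neg a\in F'\subseteq F''$. So $H'\in\mathcal R(F'')\cap\dn H$. This proves that 2 implies 3.

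Finally, in a full frame, $\mathcal E$ is complete, and $\mathbf L$ and $\mathbf M$ preserve arbitrary intersections. Conversely, suppose $\mathbb B$ is complete and $L,M$ preserve arbitrary meets. Then $\Box^{-1}\Up a$ is closed under arbitrary meets and hence principal, and $\Diamond_\Box\Up a=\Up\neg\Box\neg a$. So $\Phi$ contains only principal filters, and $\Omega$ is isomorphic to the poset of nonzero elements of $\mathbb B$. The frame just constructed is therefore full.
\end{proof}

\begin{proof}[Proof of Proposition \ref{NonElem}]
Fix an uncountable family $(N_\alpha)_{\alpha\in I}$ of infinite subsets of $\mathbb N$ with pairwise finite intersections. Take countably infinite sets $U_\alpha,V_\alpha$ for $\alpha\in I$, all disjoint from one another and from $\mathbb N$. Let $U=\bigcup_\alpha U_\alpha$ and $V=\bigcup_\alpha V_\alpha$, and let $f:U\to V$ be a bijection with $f[U_\alpha]=V_\alpha$. Let $\mathbb B$ be the algebra of subsets of $U\cup V\cup\mathbb N$ generated by the singletons, the sets $V_\alpha$, and the sets $C_\alpha=U_\alpha\cup N_\alpha$. Put $A0=A1=K1=B1=1$ and
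\[A\{f(u)\}=A\neg\{f(u)\}=B\{f(u)\}=\{u\}\quad\text{for }u\in U,\]
with all other values $0$. By the pointwise test, this defines an epistemic awareness algebra $\mathbb A$.

Suppose $(L,M)$ is an implicit expansion. For $u\in U_\alpha$ we have $u\in M\{f(u)\}\subseteq MV_\alpha$, so $U_\alpha\subseteq MV_\alpha$. Each generator of $\mathbb B$, and hence each element, contains either finitely many or all but finitely many points of $C_\alpha$. So $MV_\alpha$ meets $\mathbb N$. But the uncountably many sets $MV_\alpha$ are pairwise disjoint, since $M$ preserves meets and $M0=0$. This is a contradiction, so $\mathbb A$ is not representable.

For each $a\in\mathbb B$ there is a $g(a)\in\mathbb B$ with $g(a)\cap U=f^{-1}[a]$, since this holds for the generators and is preserved by Boolean operations. Let $\mathbb A_0$ be a countable elementary substructure of $(\mathbb A,g)$, with Boolean reduct $\mathbb B_0$. Then $a\mapsto f^{-1}[a]$ is a homomorphism from $\mathbb B_0$ into the image of $\mathbb B_0$ under the homomorphism $c\mapsto c\cap U$. Countable Boolean algebras are projective \citep{Halmos}: any homomorphism from one into a quotient of a Boolean algebra lifts to that algebra. So there is a Boolean homomorphism $M:\mathbb B_0\to\mathbb B_0$ with $Ma\cap U=f^{-1}[a]$ for all $a$. For $a\neq0,1$ we have $Aa\subseteq U$, and therefore $Ma\cap Aa=f^{-1}[a]\cap Aa=Ba$. The equation $Ma\cap Aa=Ba$ also holds for $a=0,1$. Thus $(K,M)$ is an implicit expansion of $\mathbb A_0$, which is representable by Theorem \ref{IsoRep}.
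\end{proof}

\begin{proof}[Proof of Lemma \ref{SetFrame}]
For $S\subseteq W$, let $[S]=\{\nu\in\Omega\mid\nu\subseteq S\}$. Since $\Omega$ contains all singletons, each $[S]$ is regular open, and $\nu$ belongs to a regular open set exactly when all its singleton subsets do. So $S\mapsto[S]$ is an isomorphism from $\wp(W)$ onto $\mathcal E=\mathcal{RO}(\Omega,\subseteq)$, and $\dn\nu=[\nu]$. As there is no infinite ascending chain, $\mathcal E$ is quasi-principal.

Transfer $A$ to $\mathcal E$. The correspondence in Lemma \ref{Criterion} is then
\[\mathcal A(\omega)=\{\nu\in\Omega\mid s_w(\nu)=\nu\text{ for all }w\in\omega\}.\]
To verify (\ref{Star}), it suffices to show that $S$ is $\Pi_w$-saturated if and only if every $\nu\in\max([S])$ is. If $S$ is saturated, then $\nu\subseteq s_w(\nu)\in[S]$, so $s_w(\nu)=\nu$ by maximality. The converse holds because $S$ is the union of the members of $\max([S])$.

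Let $\mathcal K(\omega)=[\bigcup_{w\in\omega}\kappa(w)]$ and $\mathcal B(\omega)=[\bigcup_{w\in\omega}\beta(w)]$. Monotonicity, regularity, factivity, consistency, and inclusion are immediate. If $\nu\in\mathcal K(\omega)$, pick $v\in\nu$ and $w\in\omega$ with $v\in\kappa(w)$; then $\omega'=\{w\}$ witnesses $\mathcal K$-refinability. Finally, $\mathbf L([S])=[\{w\mid\kappa(w)\subseteq S\}]$, which gives implicit closure and $\mathbf K([S])=[KS]$. The argument for belief is the same.
\end{proof}

\subsection{Size}

Suppose $h$ embeds a finite algebra with set of atoms $W$ into $\mathscr F^+$. The \textit{shadow} $\sigma(\nu)$ of a possibility $\nu$ is the least $S\subseteq W$ with $\nu\in h(S)$. Shadows are nonempty, and $\mu\sqsubseteq\nu$ implies $\sigma(\mu)\subseteq\sigma(\nu)$. The set $W$ and all singletons are shadows. If $h$ is an isomorphism and $\dn\nu\in\mathcal E$, then $\dn\nu=h(\sigma(\nu))$.

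\begin{proof}[Proof of Theorem \ref{Least}]
Let $h:\mathbb A\to\mathscr F^+$ be an isomorphism, let $S=\sigma(\mu)$ be a shadow, and let $w\in W$. Choose $\omega\in h(\{w\})$, so that $\omega\in\mathbf A(h(s_w(S)))$. Since $\mathcal E$ is \textbf{quasi-principal}, $\mu$ refines some $\nu\in\max(h(s_w(S)))$. By \textbf{nonvacuity} and the definition of $\mathbf A$, we have $\nu\in\mathcal A(\omega)$. By \textbf{expressibility}, $\dn\nu=h(\sigma(\nu))$. By \textbf{standardness}, $\omega\in\mathbf A(\dn\nu)$, so $\sigma(\nu)$ is $\Pi_w$-saturated. As $S\subseteq\sigma(\nu)\subseteq s_w(S)$, we conclude that $\sigma(\nu)=s_w(S)$ and $h(s_w(S))=\dn\nu$.

By induction, each $S\in\Omega_{\mathbb A}$ is the shadow of some $\nu_S$, and we can choose $\nu_S$ with $h(S)=\dn\nu_S$ whenever $S$ is not a singleton. Then $\nu_S\sqsubseteq\nu_T$ if and only if $S\subseteq T$, which gives the order embedding. If it is onto, it carries each event $[T]$ of $\mathscr F_{\mathbb A}$ to $h(T)$, and so it respects $\mathbf A$. It then respects $\mathcal A$ too, since in a standard frame $\nu\in\mathcal A(\omega)$ holds exactly when $\dn\nu\in\mathcal E$ and $\omega\in\mathbf A(\dn\nu)$.
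\end{proof}

\begin{proof}[Proof of Theorem \ref{IsoSize}]
Only the lower bound needs proof. Let $n$ be large, and set
\[r=\lfloor\tfrac14\log_2n\rfloor,\qquad t=\lceil n^{1/3}\rceil,\qquad p=\lfloor\sqrt n\rfloor-r^2-1.\]
Let $W$ be the disjoint union of $G=\{g_1,\dots,g_r\}$, $G'=\{g'_1,\dots,g'_r\}$, the grid $Y=\{1,\dots,p\}^2\subseteq\mathbb Z^2$, and a set $Z$ of size $n-p^2-2r=O(r^2\sqrt n)$. Let $d_j=(j,j^2)$ for $1\leq j\leq r$. Let $Q=\{1-r^2,\dots,p\}^2$, so that $y-d_j\in Q$ for all $y\in Y$ and all $j$.

The square $\{1,\dots,p-r^2\}^2$ contains $(1-o(1))n^{2/3}$ disjoint \textit{groups}, each consisting of $t$ points with the same first coordinate. Since $r|Z|=o(n^{2/3})$, we can assign a separate group to each pair $(g'_i,z)\in G'\times Z$. For $c\in Q$, let $\Gamma_c$ be the partition of $W$ whose non-singleton blocks are:
\begin{itemize}
\item $\{g_j,c+d_j\}$, for each $j$ with $c+d_j\in Y$;
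\item $\{g'_i,z\}$, if $c$ belongs to the group of $(g'_i,z)$.
\end{itemize}
For each two-element subset of $G\cup G'$, take also the \textit{pair partition} having that subset as its only non-singleton block. In total there are $(p+r^2)^2+\binom{2r}2\leq n$ partitions. So there is an algebra $\mathbb A$ on $W$ in which each of them occurs as some $\Pi_w$.

Choose $S\subseteq W$ uniformly at random. Say that a point $c$ of a group \textit{fits} $j$ if $c+d_j$ is the only one of $c+d_1,\dots,c+d_r$ in $S$. All these points lie in $Y$, so this has probability $2^{-r}$. For distinct $c$ in one group, the sets $\{c+d_1,\dots,c+d_r\}$ are disjoint, so these events are independent. Call $S$ \textit{good} if it meets both $G$ and $G'$ and, for every $j$, each assigned group contains a point that fits $j$. The probability that $S$ is not good is at most
\[2\cdot2^{-r}+r^2|Z|(1-2^{-r})^t\leq4n^{-1/4}+r^2n\exp(-n^{1/12})=O(n^{-1/4}).\]
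It remains to show that every good $S$ belongs to $\Omega_{\mathbb A}$. Fix $g_j,g'_i\in S$. We obtain $S$ from $\{g_j\}$ by saturations that add one element at a time.

First add the points $y\in S\cap Y$ in nondecreasing order of $\varphi(y)=y_2-2jy_1$, using $\Gamma_{y-d_j}$ to add $y$. The block $\{g_j,y\}$ adds $y$. For $k\neq j$,
\[\varphi(y-d_j+d_k)=\varphi(y)+(k-j)^2>\varphi(y),\]
so neither $g_k$ nor $y-d_j+d_k$ is yet present. No element of $G'\cup Z$ is present either. Hence nothing else is added.

Next add $g'_i$, using the pair partition for $\{g_j,g'_i\}$. Then add each $z\in S\cap Z$ using $\Gamma_c$, where $c$ lies in the group of $(g'_i,z)$ and fits $j$. The block $\{g_j,c+d_j\}$ is already included in the current set, and the blocks $\{g_k,c+d_k\}$ with $k\neq j$ are disjoint from it. So only $z$ is added. Finally, add the remaining elements of $S\cap(G\cup G')$ by pair partitions with $g_j$.
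\end{proof}

\begin{proof}[Proof of Theorem \ref{EmbSize}, parts 1 and 2]
\textit{Upper bounds.} If $n\equiv1,3\pmod6$, there is a Steiner triple system on $n$ points, i.e., a family of $n(n-1)/6$ triples covering each pair exactly once \citep{Kirkman}. Lemma \ref{Cover} then gives $\frac76n(n-1)+1$ possibilities. For general $n$, take all three-element subsets of $\mathbb Z_n$ with sum $0$. No pair lies in two of them. Each uncovered pair has the form $\{a,-2a\}$, so there are $k\leq n$ such pairs. Adding them yields a cover, for which the number of possibilities is $\frac73\big(\binom n2-k\big)+3k+1\leq\frac76n(n-1)+\frac23n+1$.

\textit{Lower bound.} Let $W$ be $\mathbb Z_q$, with one extra atom if $n$ is even. For $w\in\mathbb Z_q$, let $\Pi_w$ have the blocks $\{a,w-a\}$ for $a\in\mathbb Z_q$, with the extra atom in a block by itself. The partition at the extra atom is arbitrary. Call the algebra $\mathbb A$. We will use the following fact:
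\begin{equation}\label{Split}
\text{a four-element subset of $\mathbb Z_q$ splits into two pairs with equal sums in at most one way.}
\end{equation}
Indeed, $a+b=c+d$ and $a+c=b+d$ imply $2b=2c$, and hence $b=c$, as $q$ is odd.

Suppose $h$ embeds $\mathbb A$ into $\mathscr F^+$, where $\mathscr F$ is finite and standard. View $\mathscr F^+$ as the algebra of a partitional structure on its set $X$ of atoms. Then $h(S)=\ell^{-1}[S]$ for a surjection $\ell:X\to W$. By Theorem \ref{Least}, it suffices to bound the size of $\mathcal C=\Omega_{\mathscr F^+}$ from below.

For each $w\in\mathbb Z_q$, choose an atom in $\ell^{-1}[\{w\}]$, and denote its partition and saturation by $\Pi'_w$ and $s'_w$. Since $h$ preserves $A$, the set $\ell^{-1}[S]$ is $\Pi'_w$-saturated if and only if $S$ is $\Pi_w$-saturated. So $\ell$ maps each block of $\Pi'_w$ into a block of $\Pi_w$. Moreover, for distinct $a,b\in\mathbb Z_q$, some block $P_{ab}=P_{ba}$ of $\Pi'_{a+b}$ has image exactly $\{a,b\}$, since otherwise $\{a\}$ would be $\Pi_{a+b}$-saturated. Each $P_{ab}$ is the saturation of a singleton, so it lies in $\mathcal C$. Let $\mathcal T$ be the family of three- and four-element sets of the form $\ell[P]$ with $P\in\mathcal C$. Counting members of $\mathcal C$ by the size of their images, and noting that $\ell[X]$ has $n\geq5$ elements, we get
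\[|\mathcal C|\geq|X|+\tbinom q2+|\mathcal T|+1.\]
So it is enough to prove that $|X|+|\mathcal T|\geq\frac23q(q-1)$.

For each ordered pair of distinct $a,b\in\mathbb Z_q$, choose $x_{ab}\in P_{ab}$ with $\ell(x_{ab})=a$. For $x\in X$ with $\ell(x)=a$, let $N(x)=\{b\mid x_{ab}=x\}$ and $d_x=|N(x)|$, so that $\sum_xd_x=q(q-1)$. For distinct $b,c\in N(x)$, let
\[T_x(b,c)=\ell[s'_{a+c}(P_{ab})].\]
Since $x\in P_{ab}\cap P_{ac}$, this set contains $a$, $b$, and $c$. It is included in $s_{a+c}(\{a,b\})=\{a,c,b,a+c-b\}$. So it belongs to $\mathcal T$, and we say that $x$ \textit{claims} it. Either it is $\{a,b,c\}$, or it has four elements and $c$ is the partner of $a$ in the splitting of (\ref{Split}).

In both cases, the claimed set and $a$ together determine $x=x_{ac}$. Hence each $T\in\mathcal T$ is claimed by at most $|T|$ atoms. If $x$ claims $u_x$ sets of size three and $v_x$ sets of size four, it follows that
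\[|X|+|\mathcal T|\geq\sum_{x\in X}\Big(1+\frac{u_x}3+\frac{v_x}4\Big).\]
We finish by showing that each summand is at least $\frac23d_x$. Dropping subscripts, the required inequality is
\begin{equation}\label{Local}
4u+3v\geq8d-12.
\end{equation}

Each set claimed by $x$ equals $T_x(b,c)$ for at most two ordered pairs $(b,c)$. This is clear for sets of size three, and for sets of size four it holds because $c$ is determined. If a set of size four arises from two ordered pairs, then it consists of $a$ and three elements of $N(x)$; there are at most $\binom d3$ such sets. Therefore
\[2u+2v\geq d(d-1)\qquad\text{and}\qquad2u+v\geq d(d-1)-\tbinom d3.\]
For $d\leq1$, (\ref{Local}) is trivial. For $d\geq5$, the first inequality gives $4u+3v\geq\frac32d(d-1)\geq8d-12$. For $d=2,3,4$, adding the two inequalities gives $4u+3v\geq4,11,20$, respectively, whereas we need $4,12,20$.

The only case left is $d=3$ with $4u+3v=11$, that is, $u=2$ and $v=1$. Then for one of the three pairs $\{b,c\}\subseteq N(x)$, the set $\{a,b,c\}$ is not claimed by $x$. So $T_x(b,c)$ and $T_x(c,b)$ both have size four, and they are equal because $v=1$. But then both $b$ and $c$ are the partner of $a$ in this set, contradicting (\ref{Split}).
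\end{proof}

The remaining lower bounds concern frames that need not be standard.

\begin{lemma}\label{PairLemma}
Let $h$ embed a finite algebra $\mathbb A$ into $\mathscr F^+$, where $\mathscr F$ is a finite frame, and let $w\in W$.
\begin{enumerate}
\item Every two-element block of $\Pi_w$ is a shadow.
\item If $h$ is an isomorphism, each two-element block of $\Pi_w$ can be given a direction $a\to b$ so that the following holds. For every shadow $S$, there is a shadow $S'$ with $S\subseteq S'\subseteq s_w(S)$ that contains $b$ whenever $a\in S$ and $a\to b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a minimal possibility $\omega\in h(\{w\})$, and let $\mathcal L=\{E\in\mathcal E\mid\max(E)\subseteq\mathcal A(\omega)\}$. By \textbf{expressibility}, $\mathcal L$ contains $\dn\nu$ for each $\nu\in\mathcal A(\omega)$. By \textbf{joinability} with $\nu=m$, it is closed under finite joins. Each $F\in\mathcal L$ is the join of the sets $\dn\nu$ with $\nu\in\max(F)$. Since $\omega$ is minimal, the definition of $\mathbf A$ and distributivity now give, for every $S\subseteq W$:
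\begin{equation}\label{Central}
S\text{ is $\Pi_w$-saturated}\quad\text{if and only if}\quad F\cap h(S),\ F\cap\neg h(S)\in\mathcal L\text{ for all }F\in\mathcal L.
\end{equation}

Let $\{a,b\}$ be a two-element block, and write $E_a=h(\{a\})$, $E_b=h(\{b\})$, and $E=h(\{a,b\})$. We claim that there is a $G\in\mathcal L$ with $G\subseteq E$ such that $G\cap E_a$ and $G\cap E_b$ are not both in $\mathcal L$. Suppose not. For any $F\in\mathcal L$, the events $F\cap E$ and $F\cap\neg E$ are in $\mathcal L$ by (\ref{Central}). Hence so are $F\cap E_a$, $F\cap E_b$, and $F\cap\neg E_a=(F\cap E_b)\sqcup(F\cap\neg E)$. By (\ref{Central}), $\{a\}$ is then saturated, a contradiction.

If every $\nu\in\max(G)$ belonged to $E_a$ or to $E_b$, then $G\cap E_a$ and $G\cap E_b$ would be joins of such sets $\dn\nu$ and so would be in $\mathcal L$. Thus some $\nu\in\max(G)$ has shadow $\{a,b\}$. This proves part 1.

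If $h$ is an isomorphism, then $E_a$ and $E_b$ are atoms of $\mathcal E$, so the claim shows that one of them is not in $\mathcal L$. Choose the direction $a\to b$ so that $E_a\notin\mathcal L$. Given $S=\sigma(\mu)$, take $\nu\in\max(h(s_w(S)))$ above $\mu$, and let $S'=\sigma(\nu)$. Then $S\subseteq S'\subseteq s_w(S)$. By (\ref{Central}) with $F=\dn m$, we have $\nu\in\mathcal A(\omega)$, so $h(S')=\dn\nu\in\mathcal L$. By (\ref{Central}) again, $h(S'\cap\{a,b\})\in\mathcal L$. Hence $S'\cap\{a,b\}\neq\{a\}$, which proves part 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EmbSize}, part 3, and Proposition \ref{Nonstandard}]
Let $W=\mathbb Z_n$, and let $\Pi_w$ have the blocks $\{a,w-a\}$. Suppose this algebra embeds into the algebra of a finite frame. Every pair $\{a,b\}$ is a block of $\Pi_{a+b}$, so by Lemma \ref{PairLemma} it is the shadow of some $\nu_{ab}$. This proves the second claim of Proposition \ref{Nonstandard}.

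The $\nu_{ab}$ are pairwise incomparable, so in a tree the sets $\dn\nu_{ab}$ are pairwise disjoint. Each contains $\nu_{ab}$. It also contains possibilities with shadows $\{a\}$ and $\{b\}$, since $\nu_{ab}$ belongs to neither of the regular open sets $h(\{b\})$ and $h(\{a\})$. None contains the root, whose shadow is $W$. So the tree has at least $3\binom n2+1$ possibilities, matching Theorem \ref{TreeRep}.

For the first claim of Proposition \ref{Nonstandard}, let $p=\lfloor n/2\rfloor$. Let $W$ be $\mathbb Z_p\times\{0,1\}$, with an extra atom if $n$ is odd, and call the sets $\mathbb Z_p\times\{\epsilon\}$ the two \textit{sides}. The blocks of $\Pi_{(i,0)}$ are the sets $\{(a,\epsilon),(i-a,\epsilon)\}$, together with the singleton of the extra atom. The only non-singleton block of $\Pi_{(i,1)}$ is the \textit{rung} $\{(i,0),(i,1)\}$. The partition at the extra atom is discrete.

Suppose this algebra is isomorphic to the algebra of a finite frame, and direct the blocks as in Lemma \ref{PairLemma}. By symmetry, we may assume that at least $p/2$ rungs point from side $0$ to side $1$. The directed pairs within side $0$ form a tournament, and every finite tournament has a directed path through all its vertices \citep{Redei}. Start from the singleton of the first vertex and apply Lemma \ref{PairLemma} along this path. The shadows obtained stay within side $0$ and eventually exhaust it, so side $0$ is a shadow. Applying the lemma to the rungs that point away from side $0$, we can then add any subset of their heads. This yields at least $2^{p/2}$ distinct shadows, and hence at least that many possibilities.
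\end{proof}

\end{document}
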